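\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cir}{circ}

\title{A Short Proof of the $5/8$-Bound for the Circumference of Essentially 4-connected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-connected planar graph is called \emph{essentially $4$-connected} when each of its 3-separators cuts off a single vertex. Fabrici, Harant, Mohr and Schmidt showed that such a graph on $n$ vertices has a cycle of length at least $\frac58(n+2)$, and of length at least $\frac58(n+4)$ if $n\ge16$. Their proof needs a long case analysis, and so do the two later proofs of the optimal bound.

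We give a short proof of their theorem. It discharges from subpaths of a longest isolating cycle, and one minimality argument replaces the separate treatment of faces of each size.
\end{abstract}

\section{Introduction}
Write $\cir(G)$ for the \emph{circumference} of a graph $G$, the maximum length of a cycle in $G$. By a theorem of Tutte~\cite{Tutte}, 4-connected planar graphs are Hamiltonian. For an essentially 4-connected planar graph on $n$ vertices, the circumference can be as small as $\frac23(n+4)$; see~\cite{FHJ}. The lower bound $\frac25(n+2)$ of Jackson and Wormald~\cite{JW} was raised to $\frac12(n+4)$ in~\cite{FHJ} and to $\frac35(n+2)$ in~\cite{FHMS35}. Fabrici, Harant, Mohr and Schmidt then obtained the following theorem, of which we give a new proof.

\begin{theorem}[\cite{FHMS58}]\label{thm:main}
If $G$ is an essentially 4-connected planar graph on $n$ vertices, then $\cir(G)\ge\frac58(n+2)$. Moreover, $\cir(G)\ge\frac58(n+4)$ whenever $n\ge16$.
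\end{theorem}

The proof in~\cite{FHMS58} checks five discharging rules in more than thirty subcases. Theorem~\ref{thm:main} also follows from the optimal bound $\lfloor\frac23(n+4)\rfloor$ for $n\ge6$, which has since been proved twice. Kessler and Schmidt~\cite{KS} use a discharging rule with seven conditions that moves weight over unbounded distances. Wigal and Yu~\cite{WY} rework the inductive construction of Tutte paths while counting bridges.

We keep the framework of~\cite{FHMS35,FHMS58}, which bounds the number of minor faces along a longest isolating cycle, and make three changes. First, weight is placed on \emph{segments} of the cycle. Second, a single minimality argument (Lemma~\ref{lem:peak}) finds the required weight in faces of every size. Third, one of our ways of lengthening the cycle gives up one of its vertices (Lemma~\ref{lem:links}(b)). Besides elementary facts about plane graphs, we use only the classical existence theorem for Tutte paths, and only to obtain an initial cycle.

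\section{Preliminaries}
Graphs are finite and simple. A path is written as the sequence of its vertices, and $|P|$ is the number of edges of a path $P$. A \emph{$k$-separator} is a set of $k$ vertices whose deletion disconnects the graph. A 3-connected graph $G$ is \emph{essentially 4-connected} if, for each 3-separator $S$, some component of $G-S$ has only one vertex. Recall that in a 3-connected plane graph every face is bounded by an induced cycle, and deleting a 3-separator leaves exactly two components.

We call a cycle $C$ of $G$ \emph{isolating} if $V(G)-V(C)$ is independent. As in~\cite{KS}, and unlike in~\cite{FHMS58}, the vertices off $C$ may have any degree. Isolating cycles are known to exist in our graphs~\cite{FHJ}. For completeness, we derive this from Thomassen's form of Tutte's theorem.

\begin{theorem}[Thomassen~\cite{Thomassen}]\label{thm:tutte}
Let $Z$ be a facial cycle of a 2-connected plane graph $G$, let $v\in V(Z)$ and $e\in E(Z)$, and let $u\ne v$ be any vertex of $G$. Then $G$ has a path $P$ from $v$ to $u$ through $e$ such that each component of $G-V(P)$ has at most three neighbors on $P$, and at most two if it contains a vertex of $Z$.
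\end{theorem}

\begin{lemma}\label{lem:exists}
Every essentially 4-connected plane graph $G$ has an isolating cycle.
\end{lemma}
\begin{proof}
We may assume $G\ne K_4$. If $G$ is not a triangulation, take a facial cycle $Z$ of length at least four, an edge $vx$ of $Z$ and a neighbor $u\notin V(Z)$ of $v$. Otherwise, take an induced path $(u,v,x)$ and a facial triangle $Z$ through $vx$; again $u\notin V(Z)$. Apply Theorem~\ref{thm:tutte} with $e=vx$ and close the path by $uv$ to a cycle $C$. By 3-connectivity, each component of $G-V(C)$ has exactly three neighbors. Hence $C$ contains $V(Z)\cup\{u\}$.

Suppose such a component has more than one vertex. Its neighborhood $S$ is a 3-separator, so the other component of $G-S$ is a single vertex $y$, and $V(C)=S\cup\{y\}$. Then $Z$ is a triangle, so $G$ is a triangulation, and the three neighbors of $y$ are pairwise adjacent. Thus $V(C)$ is a clique, although $u$ and $x$ are not adjacent.
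\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix a plane embedding of $G$. Let $C$ be a longest isolating cycle, let $c$ be its length, and put $W:=V(G)-V(C)$. Both bounds hold if $c=n$, as $n\ge4$; so let $W\ne\emptyset$. By the choice of $C$,
\begin{equation}\label{eq:ext}
\text{no vertex of $W$ is adjacent to two consecutive vertices of $C$.}
\end{equation}
In particular, $c\ge6$. We number the vertices of $C$ consecutively as $v_i$, with indices modulo $c$, and write $[i,j]$ for the path $(v_i,v_{i+1},\dots,v_j)$. The starting point and the direction of the numbering are chosen anew whenever convenient. A vertex of $C$ is \emph{attached} if it has a neighbor in $W$, and \emph{free} otherwise. Since all degrees are at least three, every free vertex is incident with a chord of $C$.

The two regions of $\mathbb R^2-C$ are the \emph{sides} of $C$. Deleting the chords of $C$ from $G$ leaves a 2-connected plane graph $H$. Following~\cite{FHMS58}, we call a face $f$ of $H$ \emph{minor} if its boundary contains exactly one vertex of $W$, the \emph{apex} of $f$. Removing the apex from the boundary leaves a path $B(f)$ of $C$, the \emph{base} of $f$. By a \emph{$j$-face} we mean a minor face whose base has length $j$; here $j\ge2$ by~\eqref{eq:ext}. Minor faces on the same side have edge-disjoint bases. We record three more facts.
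\begin{description}
\item[(F1)] If $v$ is an inner vertex of $B(f)$, every edge at $v$ on the side of $f$ is a chord that lies in $f$, and hence ends in $B(f)$.
\item[(F2)] Consequently, a vertex that is an inner vertex of the bases of two minor faces is free.
\item[(F3)] No two minor faces have the same base, as its ends would form a 2-separator by~(F1).
\end{description}

Let $\mu$ be the number of minor faces. The following count is known~\cite{FHMS35,KS}.

\begin{lemma}\label{lem:count}
A side that contains $m\ge1$ vertices of $W$ contains at least $m+2$ minor faces. In particular, every base has length at most $c-4$.
\end{lemma}
\begin{proof}
Let $D\ge3m$ be the degree sum of these vertices. By Euler's formula, the side contains $D-m+1$ faces of $H$. Say $\mu'$ of them are minor; the others are incident with at least two of the $m$ vertices. Counting incidences gives $2(D-m+1)-\mu'\le D$, so $\mu'\ge D-2m+2\ge m+2$.
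\end{proof}

A \emph{link} is either a chord of $C$ or a path $(x,a,y)$ with $a\in W$; in the second case it is \emph{proper}. (Links play the role of the arches in~\cite{KS}.) We write $x\sim y$ for a link with ends $x$ and $y$, also as part of a longer path. A \emph{peak} is the middle vertex of the base of a 2-face. Thus a peak $v_i$ comes with a proper link $v_{i-1}\sim v_{i+1}$.

\begin{lemma}\label{lem:links}\leavevmode
\begin{enumerate}
\item[(a)] If $v_0\sim v_j$ and $v_1\sim v_{j+1}$ are links, where $j\in\{2,3\}$, then both are chords. In particular, no link joins a peak to a vertex at distance two from it on $C$.
\item[(b)] If $v_0$ is a peak and $v_0\sim v_3$ is a link, then $v_3$ is not a peak. If this link is proper, then in addition $v_2$ is attached.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, replace $[0,j+1]$ in $C$ by $(v_0\sim v_j,\dots,v_1\sim v_{j+1})$. In (b), if $v_3$ is a peak, replace $[-1,4]$ by $(v_{-1}\sim v_1,v_0\sim v_3,v_2\sim v_4)$. If $v_0\sim v_3$ is proper and $v_2$ is free, replace $[-1,3]$ by $(v_{-1}\sim v_1,v_0\sim v_3)$; see Figure~\ref{fig}(i).

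By~\eqref{eq:ext}, the proper links in each of these paths use distinct vertices of $W$, so we obtain a cycle. The first two replacements lose no vertex and gain at least one. The third gains two vertices and loses only $v_2$, which has no neighbor in $W$. Each time the new cycle is isolating and longer than $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $L$ be a link that has a peak as an end, and let $P$ be a path of $C$ between the ends of $L$. Suppose that every peak that is an inner vertex of $P$ is incident with a chord on the side of $L$. Then, for a suitable numbering, $P$ contains a path $[0,k]$ with $k\ge3$ such that
\begin{itemize}
\item $v_0$ is a peak, while $v_1$, $v_2$ and $v_3$ are not, and
\item $v_0$ and $v_k$ are joined by $L$ or by a chord on the side of $L$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider $L$ and all chords on its side that join a peak on $P$ to another vertex of $P$. Among these links, choose one whose ends are closest along $P$. Let $[0,k]$ be the subpath of $P$ between its ends, where $v_0$ is a peak. No inner vertex of $[0,k]$ is a peak: its chord could not cross the chosen link, and would therefore be a better choice. We have $k\ne1$ by~\eqref{eq:ext} and $k\ne2$ by Lemma~\ref{lem:links}(a). If $k=3$, then $v_3$ is not a peak by Lemma~\ref{lem:links}(b).
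\end{proof}

This already settles the case that one side contains no vertex of $W$. Then, by~(F1), every peak is incident with a chord on that side. Let $t$ be the number of edges of $C$ that are incident with no peak. If there is no peak, then $t=c\ge6$. Otherwise, apply Lemma~\ref{lem:peak} to a chord at a peak and to each of the two paths of $C$ between its ends; this gives $t\ge4$. All bases are edge-disjoint, and those of the 2-faces cover exactly the other $c-t$ edges. Hence $\mu\le\frac{c-t}2+\frac t3$, that is, $c\ge2\mu+\frac t3>2\mu+1$. Lemma~\ref{lem:count} now yields $c\ge2\mu+2\ge2(n-c)+6$, so $c\ge\frac23(n+3)$. This exceeds $\frac58(n+2)$, and it is at least $\frac58(n+4)$ for $n\ge12$.

From now on, let both sides meet $W$. Then $\mu\ge n-c+4$ by Lemma~\ref{lem:count}, so $c\ge\frac58(n+4)$ will follow from
\begin{equation}\label{eq:goal}
6c\ge10\mu.
\end{equation}

The attached vertices cut $C$ into paths, which we call \emph{segments}. The base of a minor face $f$ is a union of segments, the \emph{segments of $f$}, and each segment belongs to at most one minor face on each side. A segment of $f$ is \emph{inner} if it contains neither end of $B(f)$. Applying~(F2) to its two ends gives the following.
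\begin{description}
\item[(F4)] If an inner segment $s$ of $f$ belongs to a second minor face $g$, then $s=B(g)$.
\end{description}

Let $s$ be a segment of $f$ that has length two and is not the base of any minor face. We call $s$ a \emph{tail} of $f$ if, for some numbering, $s=[1,3]$ and one of the following holds (see Figure~\ref{fig}).
\begin{description}
\item[(T1)] $B(f)=[0,3]$.
\item[(T2)] $B(f)$ contains $[0,3]$, the vertex $v_0$ is a peak, and $v_0v_3$ is a chord on the side of $f$.
\end{description}
In either case the tail comes with a link $v_0\sim v_3$ on the side of $f$; under~(T1) we take the proper link through the apex.

\begin{figure}[ht]
\centering
\tikzset{vx/.style={circle,fill,inner sep=1.4pt},every label/.style={font=\scriptsize}}
\begin{tikzpicture}[scale=0.8]
\draw (-1.4,0)--(3.4,0);
\draw[line width=1.8pt] (-1,0)--(0,-1.3)--(1,0)--(0,0)--(1.5,1.4)--(3,0);
\node[vx,label=above:{$v_{-1}$}] at (-1,0) {};
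\node[vx,label=below:{$v_0$}] at (0,0) {};
\node[vx,label=above:{$v_1$}] at (1,0) {};
\node[vx,label=below:{$v_2$}] at (2,0) {};
\node[vx,label=below:{$v_3$}] at (3,0) {};
\node[vx] at (0,-1.3) {};
\node[vx] at (1.5,1.4) {};
\node at (1,-1.9) {(i)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=0.8]
\draw (-0.4,0)--(3.4,0);
\draw (0,0)--(1.5,1.4)--(3,0);
\draw (1,0)--(1,-0.7);
\draw[line width=1.8pt] (1,0)--(3,0);
\node[vx,label=below:{$v_0$}] at (0,0) {};
\node[vx,label=above:{$v_1$}] at (1,0) {};
\node[vx,label=below:{$v_2$}] at (2,0) {};
\node[vx,label=below:{$v_3$}] at (3,0) {};
\node[vx] at (1.5,1.4) {};
\node at (1.7,0.65) {$f$};
\node at (1.5,-1.9) {(ii)};
\end{tikzpicture}\hfil
\begin{tikzpicture}[scale=0.8]
\draw (-1.4,0)--(3.4,0);
\draw (-1,0)--(0,-1.3)--(1,0);
\draw[dashed] (0,0) to[out=75,in=105] (3,0);
\draw[line width=1.8pt] (1,0)--(3,0);
\node[vx,label=above:{$v_{-1}$}] at (-1,0) {};
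\node[vx,label=below:{$v_0$}] at (0,0) {};
\node[vx,label=above:{$v_1$}] at (1,0) {};
\node[vx,label=below:{$v_2$}] at (2,0) {};
\node[vx,label=below:{$v_3$}] at (3,0) {};
\node[vx] at (0,-1.3) {};
\node at (1.5,1.3) {$f$};
\node at (1,-1.9) {(iii)};
\end{tikzpicture}
\caption{The cycle $C$ is drawn horizontally. (i) The replacement that gives up the free vertex $v_2$. (ii) A tail satisfying (T1). (iii) A tail satisfying (T2).}\label{fig}
\end{figure}

\begin{lemma}\label{lem:tails}\leavevmode
\begin{enumerate}
\item[(a)] No segment is a tail of two faces.
\item[(b)] If a minor face $g$ has exactly two segments, at most one of them is a tail of a face other than $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $[1,3]$ be a tail of $f$, with link $v_0\sim v_3$, and also a tail of $g\ne f$. By~(F2), the attached vertex $v_1$ is an end of $B(g)$, so the link for $g$ is $v_1\sim v_4$. Both links are chords by Lemma~\ref{lem:links}(a). Hence~(T2) applies twice, and $v_0$ and $v_4$ are peaks. A chord at the free vertex $v_2$ crosses neither link, so it ends in $v_0$ or $v_4$. This contradicts Lemma~\ref{lem:links}(a).

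(b) Otherwise we may assume that $B(g)=[0,4]$ and that $[0,2]$ and $[2,4]$ are tails of faces on the other side. Note that $c\ge8$ by Lemma~\ref{lem:count}. By~(F2), $v_2$ is an end of the bases of these faces, so the links of the two tails are $v_{-1}\sim v_2$ and $v_2\sim v_5$. Neither contains the apex $a$ of $g$. A chord at the free vertex $v_1$ either ends in $v_{-1}$, or lies in $g$ and ends in $v_3$ or $v_4$. If it ends in $v_{-1}$ or $v_3$, we obtain a longer isolating cycle by replacing $[-1,5]$ or $[-1,4]$, respectively, by
\[
(v_{-1},v_1,v_0,a,v_4,v_3,v_2\sim v_5)\qquad\text{or}\qquad(v_{-1}\sim v_2,v_3,v_1,v_0,a,v_4).
\]
So $v_1v_4$ is a chord in $g$, and by symmetry so is $v_0v_3$. These two chords cross, a contradiction.
\end{proof}

To prove~\eqref{eq:goal}, give every segment $s$ the weight $6|s|$, for a total of $6c$. A minor face $f$ \emph{claims} weight from a segment $s$ of $f$ as follows.
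\begin{description}
\item[Rule R1:] If $s=B(f)$, then $f$ claims $10$.
\item[Rule R2:] If $|s|=1$ and $f$ is a 2-face, then $f$ claims $5$.
\item[Rule R3:] If $s$ is a tail of $f$, then $f$ claims $8$.
\end{description}
The rules concern three disjoint kinds of segments: bases, single edges, and segments of length two that are not bases. Two claims on one segment are excluded by~(F3) for R1, by~(F3) and Lemma~\ref{lem:links}(a) for R2, and by Lemma~\ref{lem:tails}(a) for R3. So there is at most one claim on each segment, and it does not exceed the weight of the segment. Each segment pays this claim, if there is one. It then divides its remaining weight equally among those minor faces to which it belongs and which made no claim on it, if there are any.

Let $f$ be a minor face, let $B:=B(f)$, and let $w(f)$ be the total weight that $f$ receives. It remains to show that $w(f)\ge10$.

\begin{description}
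\item[Case 1:] \textit{$B$ is a single segment or $|B|=2$.}

Then $w(f)=10$ by R1 or R2.
\end{description}

In the other cases, $|B|\ge3$ and $f$ has at least two segments. Call a segment \emph{light} if it belongs to a 2-face; every edge of a light segment is incident with a peak. The rules and~(F4) give the following lower bounds on the weight that $f$ receives from a segment $s$ of $f$.
\begin{center}
\begin{tabular}{l|c|l}
segment $s$ & always & in special situations\\\hline
light & $|s|$ & \\
not light, $|s|=1$ & $3$ & $6$ if $s$ is inner\\
not light, $|s|=2$ & $4$ & $6$ if $s$ is not a tail of another face\\
 & & $8$ if $s$ is inner or a tail of $f$\\
$|s|\ge3$ & $8$ & $9$ if $s$ is not the base of a 3-face
\end{tabular}
\end{center}

\begin{description}
\item[Case 2:] \textit{$B$ contains no peak.}

No segment of $f$ is light, so each gives at least $3$. If $f$ has three or more segments, one of them is inner and $w(f)\ge3+6+3$. So let $f$ have exactly two. If one of them has length at least three, then $w(f)\ge8+3$. If their lengths are one and two, the longer one is a tail of $f$ by~(T1), and again $w(f)\ge8+3$. If both have length two, Lemma~\ref{lem:tails}(b) gives $w(f)\ge6+4$.

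\item[Case 3:] \textit{$B$ contains a peak.}

A peak that is an inner vertex of $B$ is free by~(F2). A chord at it cannot lie in its 2-face, and so lies in $f$. A peak that is an end of $B$ is an end of the link through the apex of $f$. Thus Lemma~\ref{lem:peak} applies to one of these links and a subpath of $B$; let $[0,k]\subseteq B$ be the path it provides.

The vertex $v_1$ is attached, because $v_0$ is a peak. Let $s$ be the segment that starts with the edge $v_1v_2$. As $v_1,v_2,v_3$ are not peaks, neither $v_1v_2$ nor $v_2v_3$ lies in a light segment. By the table, the segments of $f$ other than $s$ give at least $1$ in total, and at least $2$ if $|B|\ge|s|+2$.

\begin{description}
\item[Case 3a:] \textit{$|s|=1$.}

Then $s$ is inner, and the three segments containing $v_0v_1$, $v_1v_2$ and $v_2v_3$ give $w(f)\ge1+6+3$.

\item[Case 3b:] \textit{$|s|=2$.}

Then $v_2$ is free, so $B\ne[0,3]$ by Lemma~\ref{lem:links}(b), and hence $|B|\ge4$. If $k\ge4$, then $s$ is inner. If $k=3$, then $s$ is a tail of $f$ by~(T2). Either way $w(f)\ge8+2$.

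\item[Case 3c:] \textit{$|s|\ge3$.}

We have $w(f)\ge9+1$ or $w(f)\ge8+2$, unless $s=[1,4]$ is the base of a 3-face and $B=[0,4]$. In that situation, all neighbors of $v_2$ and $v_3$ lie in $[0,4]$ by~(F1). Since $\{v_1,v_4\}$ is not a 2-separator, $v_0v_2$ or $v_0v_3$ is a chord. Both contradict Lemma~\ref{lem:links}(a): the first because $v_0$ is a peak, the second because of the proper link $v_1\sim v_4$.
\end{description}
\end{description}
Every minor face therefore receives at least $10$. This establishes~\eqref{eq:goal}, and with it Theorem~\ref{thm:main}.\hfill$\square$

\section{Remarks}
The proof gives $\cir(G)\ge\frac58(n+4)$ already for $n\ge12$. Essential 4-connectivity enters only through Lemma~\ref{lem:exists}, so the bounds hold for every 3-connected planar graph that has an isolating cycle. This is the setting of~\cite{KS}. We do not recover the optimal factor $\frac23$ of~\cite{KS,WY}.

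Several ingredients come from earlier work. Inequality~\eqref{eq:goal} is the central inequality of~\cite{FHMS58}, and up to scaling a 2-face takes from its edges what it takes there. The replacements that keep all of $V(C)$ are of the kind used in~\cite{FHMS35,FHMS58}; for instance, Lemma~\ref{lem:tails}(b) is close to Cases~4g--4i of~\cite{FHMS58}. Sending weight from the cycle to the faces also occurs in the treatment of triangulations in~\cite{FHMStri}.

The proofs in~\cite{FHMS35,FHMS58,KS} never remove a vertex from the cycle. Trading a vertex of a cycle for vertices off it is familiar from Woodall's Hopping Lemma~\cite{Woodall}. We need it once, in Case~3b, to exclude a 3-face that would receive only $1+8$. The vertex given up may have large degree, which is why our isolating cycles carry no degree condition.

\begin{thebibliography}{10}

\bibitem{FHJ}
I.~Fabrici, J.~Harant, and S.~Jendro\v{l}.
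\newblock On longest cycles in essentially 4-connected planar graphs.
\newblock {\em Discussiones Mathematicae Graph Theory}, 36:565--575, 2016.

\bibitem{FHMS35}
I.~Fabrici, J.~Harant, S.~Mohr, and J.~M. Schmidt.
\newblock Longer cycles in essentially 4-connected planar graphs.
\newblock {\em Discussiones Mathematicae Graph Theory}, 40:269--277, 2020. arXiv:1710.05619.

\bibitem{FHMS58}
I.~Fabrici, J.~Harant, S.~Mohr, and J.~M. Schmidt.
\newblock On the circumference of essentially 4-connected planar graphs.
\newblock {\em Journal of Graph Algorithms and Applications}, 24(1):21--46, 2020. arXiv:1806.09413.

\bibitem{FHMStri}
I.~Fabrici, J.~Harant, S.~Mohr, and J.~M. Schmidt.
\newblock Circumference of essentially 4-connected planar triangulations.
\newblock {\em Journal of Graph Algorithms and Applications}, 25(1):121--132, 2021.

\bibitem{JW}
B.~Jackson and N.~C. Wormald.
\newblock Longest cycles in 3-connected planar graphs.
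\newblock {\em Journal of Combinatorial Theory, Series B}, 54:291--321, 1992.

\bibitem{KS}
J.~Kessler and J.~M. Schmidt.
\newblock Dynamics of cycles in polyhedra I: The Isolation Lemma.
\newblock arXiv:2002.07698, 2020.

\bibitem{Thomassen}
C.~Thomassen.
\newblock A theorem on paths in planar graphs.
\newblock {\em Journal of Graph Theory}, 7:169--176, 1983.

\bibitem{Tutte}
W.~T. Tutte.
\newblock A theorem on planar graphs.
\newblock {\em Transactions of the American Mathematical Society}, 82:99--116, 1956.

\bibitem{WY}
M.~C. Wigal and X.~Yu.
\newblock Large cycles in essentially 4-connected graphs.
\newblock arXiv:2003.09750, 2020.

\bibitem{Woodall}
D.~R. Woodall.
\newblock The binding number of a graph and its Anderson number.
\newblock {\em Journal of Combinatorial Theory, Series B}, 15:225--255, 1973.

\end{thebibliography}
\end{document}
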